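\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
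\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nr}{nr}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\title[The strip of universality of Selberg zeta functions]{The strip of universality for Selberg zeta functions of congruence groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Selberg zeta function of every congruence arithmetic Fuchsian group is universal in the strip $3/4<\Re s<1$, and that it is universal in no wider strip. Both statements are unconditional. They are new already for the modular group, for which the widest known strip was $5/6<\Re s<1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines the strip in which the Selberg zeta function of a congruence surface is universal. For the Riemann zeta function the answer is classical. By the theorem of Voronin \cite{Vor}, in the form given by Bagchi \cite{Bag}, its vertical shifts approximate zero-free holomorphic functions throughout $1/2<\Re s<1$. The Selberg zeta function of the modular group was first treated by Drungilas, Garunk\v{s}tis and Ka\v{c}\.{e}nas \cite{DGK}. They proved universality in $(1+\alpha)/2<\Re s<1$, where $\alpha$ is any admissible exponent for the error term in the prime geodesic theorem. The conjectural value $\alpha=1/2+\eps$ would give the strip $3/4<\Re s<1$, and they gave reasons to expect that this is the widest possible one; see the account in \cite[Section 3]{Mat}. Both halves of this prediction remained open. The recent exponent $\alpha\approx0.6936$ of Acosta Reche \cite{AR} leads only to $\Re s>0.846\ldots$. Mishou \cite{Mis} extended the result of \cite{DGK} to principal congruence subgroups. The best result so far is that of Hashimoto \cite{Has2}, who reached $5/6<\Re s<1$ for the finite index subgroups of the modular group and of the unit groups of quaternion algebras over $\Q$. The number $5/6$ comes from the method. At height $T$ one has to use closed geodesics so long that an average over $[T,2T]$ no longer separates their lengths, and the resulting off-diagonal terms are estimated by their absolute values.

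We obtain cancellation in these terms from the circle method, applied to the norm form of the underlying quaternion algebra. This needs neither class number formulas nor $L$-functions, and works over any totally real field. It gives a limit law for the shifts of the zeta function to the right of $\Re s=3/4$. We show that this law has full support, which yields universality, and that the line $\Re s=3/4$ is almost surely a natural boundary, which excludes any wider strip.

Section \ref{s2} contains the theorem, together with applications and examples. In Section \ref{s3} we deduce it from one mean square estimate, Lemma \ref{l-main}. That lemma is proved in Section \ref{s4}, apart from the bound \eqref{G} for a complete exponential sum, which is left to Appendix \ref{sA}.

\section{Main result}\label{s2}

\subsection{Preliminaries}
We write $s=\sigma+it$ and $e(x)=e^{2\pi ix}$. In estimates, $\eps>0$ is arbitrarily small and $A>0$ is arbitrarily large. Implied constants may depend on them and on the group.

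Let $\Gamma\subset\PSL_2(\R)$ be a Fuchsian group of finite covolume. For a hyperbolic $\gamma\in\Gamma$, let $\ell(\gamma)$ be its translation length and $\gamma_0$ the primitive element of which it is a positive power. The Selberg zeta function is
$$
Z(s)=\prod_{\{\gamma_0\}}\prod_{k\ge0}\big(1-e^{-(s+k)\ell(\gamma_0)}\big),\qquad \sigma>1,
$$
where $\{\gamma_0\}$ runs over the primitive hyperbolic conjugacy classes. Let $\cL$ be the set of values of $\ell(\gamma)$, taken without multiplicity. For $\ell\in\cL$ put
$$
a(\ell)=\sum_{\{\gamma\}:\ \ell(\gamma)=\ell}\frac{\ell(\gamma_0)}{1-e^{-\ell}},\qquad b(\ell)=-\frac{a(\ell)}{\ell}.
$$
Then for $\sigma>1$
$$
\frac{Z'}{Z}(s)=\sum_{\ell\in\cL}a(\ell)e^{-s\ell},\qquad \log Z(s)=\sum_{\ell\in\cL}b(\ell)e^{-s\ell}.
$$
We use three standard consequences of the trace formula, see \cite[Chapter 10]{Hej} and \cite[Chapter 10]{Iw}.

$\mathbf Z_1.$ $Z$ is meromorphic in the plane and holomorphic for $\sigma>1/2$. Its zeros in this half-plane are finitely many real numbers $1=s_0>s_1\ge\dots>1/2$.

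$\mathbf Z_2.$ $(Z'/Z)(s)\ll|t|$ for $\sigma\ge1/2+\eps$ and $|t|\ge1$.

$\mathbf Z_3.$ $\sum_{e^\ell\le X}a(\ell)=X+\sum_{j\ge1}X^{s_j}/s_j+O(X^{3/4+\eps})$.

For $\sigma>1/2$ and $t\ne0$ we define $\log Z(s)$ by continuation along horizontal lines.

Next we specify the groups. Let $F$ be a totally real field of degree $d$, with ring of integers $\fo$, different $\fd$, and embeddings $x\mapsto x^{(j)}$, $j=1,\dots,d$. The absolute norm of a fractional ideal $\fa$ is written $|\fa|$. Let $B$ be a quaternion algebra over $F$ whose completion $B_1$ at the first embedding is $M_2(\R)$, and whose completions $B_2,\dots,B_d$ are Hamilton's quaternions. The reduced trace and norm are $\tr$ and $\nr$, and $x^{(j)}$ also denotes the image of $x\in B$ in $B_j$. For a maximal order $\cO\subset B$ and an integer $M\ge1$, the group
$$
\cO^1(M)=\{x\in1+M\cO:\ \nr x=1\}
$$
is embedded by $x\mapsto x^{(1)}$ as a lattice in $\SL_2(\R)$; see \cite[Chapter 38]{Voi}. We call $\Gamma$ a \emph{congruence group} if it contains the image of some $\cO^1(M)$ as a subgroup of finite index. The case $B=M_2(\Q)$ is included.

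\subsection{The main statement}

\begin{theorem}\label{thm}
Let $\Gamma$ be a congruence group.

{\rm(i)} Let $\cK$ be a compact subset of the strip $3/4<\sigma<1$ with connected complement. Let $f$ be continuous and zero-free on $\cK$, and holomorphic in its interior. Then for every $\eps>0$
$$
\liminf_{T\to\infty}\frac1T\meas\Big\{\tau\in[0,T]:\ \max_{s\in\cK}|Z(s+i\tau)-f(s)|<\eps\Big\}>0.
$$

{\rm(ii)} Let $\Delta$ be an open disc which meets the line $\sigma=3/4$. Then for every $R>0$
$$
\lim_{T\to\infty}\frac1T\meas\Big\{\tau\in[0,T]:\ \sup_{s\in\Delta}|Z(s+i\tau)|\le R\Big\}=0.
$$

{\rm(iii)} For $1/2<\sigma\le1$,
$$
\lim_{T\to\infty}\frac1T\int_T^{2T}\Big|\frac{Z'}{Z}(\sigma+it)\Big|^2\di t=\sum_{\ell\in\cL}a(\ell)^2e^{-2\sigma\ell},
$$
and this quantity is finite if and only if $\sigma>3/4$.
\end{theorem}

By (ii), the conclusion of (i) is false for every $f$ and every $\eps$ as soon as the interior of $\cK$ meets the line $\sigma=3/4$. The strip cannot be widened to the right either, because $Z$ is bounded on each line $\sigma=\mathrm{const}>1$.

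The number $3/4$ has a simple explanation. An arithmetic surface has about $X/\log X$ closed geodesics with $e^\ell\asymp X$, but only $O(X^{1/2})$ different lengths in that range; see for instance \cite{LS}. Geodesics of equal length oscillate together. So the corresponding piece of $Z'/Z$ consists of about $X^{1/2}$ oscillating terms of size about $X^{1/2-\sigma}$. Square root cancellation leaves $X^{3/4-\sigma}$. The main work is to show that this much cancellation really occurs at height $T$, for all relevant $X$.

\begin{remark}
The theorem does not decide what happens for compact sets whose interior avoids the line $\sigma=3/4$ but which are not contained in $\sigma>3/4$. It also does not cover non-congruence groups. For the non-congruence subgroups considered in \cite{Has2}, we do not improve on the strip obtained there.
\end{remark}

\subsection{Discussion: applications and examples}
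Part (iii) identifies the abscissa of finite mean square of $Z'/Z$. The earlier bounds of Hashimoto \cite{Has1}, for groups defined over $\Q$, give finiteness for $\sigma>5/6$.

Part (i) has the usual consequences for value distribution. Fix $3/4<\sigma_1<\sigma_2<1$ and $c\ne0$. Then each of the equations $Z(s)=c$ and $Z'(s)=0$ has $\gg T$ solutions with $\sigma_1<\sigma<\sigma_2$ and $0<t<T$. To see this, apply (i) on a small disc centred at a point $z$ of this strip, with $f(s)=ce^{s-z}$ or $f(s)=1+(s-z)^2$, and use the theorems of Cauchy and Rouch\'e.

\begin{example}\emph{(Modular curves.)}
For $B=M_2(\Q)$ the theorem covers $\PSL_2(\Z)$ and all its congruence subgroups. In particular, both predictions of \cite{DGK} hold. The theorem also covers the extensions of $\Gamma_0(M)$ by Atkin--Lehner involutions, whose traces need not be rational.
\end{example}

\begin{example}\emph{(Shimura curves.)}
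Let $F=\Q(\cos(2\pi/7))$ and let $B$ be unramified at all finite places. The image of $\cO^1(1)$ is the $(2,3,7)$ triangle group, and the Klein quartic is uniformized by one of its congruence subgroups. These groups, like all those with $F\ne\Q$, lie outside the scope of \cite{DGK,Mis,Has2}.
\end{example}

\section{Proof of Theorem \ref{thm}}\label{s3}

We follow Bagchi's scheme \cite{Bag,Lau}, which consists of a limit theorem and a description of the support. Some information on $\Gamma$ and $\cL$ is needed first.

We regard $F$ as a subset of $\R^d$, and a \emph{box} is a product of $d$ intervals. The following principle will be used repeatedly.

\smallskip
$\mathbf B.$ \emph{If $|\prod_j(x_j-x_j')|\ge\delta$ for all distinct points $x,x'$ of a set, then a box of volume $V$ contains at most $1+V/\delta$ points of that set.}
\smallskip

Indeed, cut the box into $\lfloor V/\delta\rfloor+1$ equal slabs; no slab contains two points. For a fractional ideal $\fa$ one can take $\delta=|\fa|$. A box centred at the origin then contains $O(V/|\fa|)$ \emph{nonzero} elements of $\fa$, since it contains none when $V<|\fa|$.

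\begin{lemma}\label{l-quad}
The preimage $\widetilde\Gamma$ of $\Gamma$ in $\SL_2(\R)$ is a finite disjoint union of sets $\{x^{(1)}/\sqrt{m^{(1)}}:x\in\cS\}$, where each $\cS$ has the form
\be\label{quadric}
\cS=\{x\in x_0+M\cO:\ \nr x=m\}
\ee
with some $x_0\in\cO$, some integer $M\ge1$, and some totally positive $m\in\fo$.
\end{lemma}

\begin{proof}
Let $\cO^1(M_0)$ have finite index in $\widetilde\Gamma$. Every $\gamma\in\widetilde\Gamma$ normalizes a finite index subgroup of $\cO^1(M_0)$, and this subgroup spans $B$ over $F$. By the Skolem--Noether theorem, $\gamma=y^{(1)}/\sqrt{m^{(1)}}$ for some $y\in\cO$ with $m=\nr y$ totally positive. The coset of $\gamma$ corresponds to
$$
y\,\cO^1(M_0)=\{x\in y+M_0y\cO:\ \nr x=m\}.
$$
Since $y\cO\supset m\cO$, the lattice $M_0y\cO$ contains $M\cO$ for some $M$. Hence the coset splits into finitely many sets \eqref{quadric}.
\end{proof}

Identify $F$ with its image under the first embedding. For a subfield $K\subset\R$ put $\cL_K=\{\ell\in\cL:F(e^\ell)=K\}$. We call the nonempty sets $\cL_K$ \emph{classes}. Let $G$ and $G_K$ be the subgroups of $\R$ generated by $\cL$ and $\cL_K$. For the modular group, the independence statement below is in \cite[Lemma 4.1]{Rud}.

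\begin{lemma}\label{l-len}
For $L\ge0$, the interval $[L,L+1]$ contains $O(e^{L/2})$ elements of $\cL$, and $O(1)$ elements of each class, uniformly in the class. Moreover, $G=\bigoplus_KG_K$.
\end{lemma}

\begin{proof}
If $x\in\cS$ represents an element of length $\ell$, then $|\tr x^{(1)}|=2\sqrt{m^{(1)}}\cosh(\ell/2)$ and $|\tr x^{(j)}|\le2\sqrt{m^{(j)}}$ for $j\ge2$. Since $\tr x\in\fo$, the first bound follows from $\mathbf B$.

The number $e^\ell+e^{-\ell}=(\tr x)^2/m-2$ lies in $F$, and its other conjugates lie in $[-2,2]$. Thus the conjugates of $e^\ell$ over the embeddings $j\ge2$ have modulus one. Also $e^\ell$ is an algebraic unit, because a power of each element of $\Gamma$ comes from a group $\cO^1(M)$. If $e^\ell$ were in $F$, it would equal $\pm1$: for $d=1$ as a rational unit, and for $d\ge2$ because its second conjugate would be $\pm1$. So $K=F(e^\ell)$ is quadratic over $F$, and its nontrivial automorphism inverts $e^g$ for every $g\in G_K$.

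If $\ell,\ell'\in\cL_K$ and $|\ell-\ell'|\le1$, then $e^{\ell-\ell'}$ is an algebraic integer of degree at most $2d$ whose conjugates have modulus at most $e$. There are only finitely many such numbers, which gives the second bound.

Finally, suppose that $\sum_Kg_K=0$ is a finite sum with $g_K\in G_K$. Apply the Galois group over $F$ of the compositum of these fields to the identity $\prod_K e^{g_K}=1$. We get $\sum_Kg_K\chi_K=0$, where $\chi_K$ is the quadratic character of $K/F$. Distinct characters are linearly independent, so every $g_K$ is zero.
\end{proof}

Write $\|h\|_T^2=T^{-1}\int_T^{2T}|h(t)|^2\di t$. For a smooth function $w$ supported in $[1/2,2]$, put
$$
D_w(X,t)=\sum_{\ell\in\cL}a(\ell)\,w(e^\ell/X)\,e^{-it\ell}.
$$
The whole proof rests on the next estimate, which is established in Section \ref{s4}.

\begin{lemma}[Key Lemma]\label{l-main}
For all $X,T\ge1$,
$$
\|D_w(X,\cdot)\|_T\ll X^{3/4+\eps}+XT^{-A}.
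$$
The implied constant depends on $w$ only through bounds for finitely many of its derivatives.
\end{lemma}

Letting $T\to\infty$ with $X$ fixed gives the upper bound in
\be\label{L2}
e^{3L/2}\ll\sum_{\ell\in[L,L+1]}a(\ell)^2\ll e^{(3/2+\eps)L}\qquad(L\text{ large}).
\ee
The lower bound follows from $\mathbf Z_3$, Lemma \ref{l-len} and the Cauchy--Schwarz inequality.

\subsection{The mean square and the limit law}
Fix a smooth function $v:[0,\infty)\to[0,1]$ with $v=1$ on $[0,1]$ and $v=0$ on $[2,\infty)$. Put
$$
P_X(s)=\sum_{\ell}a(\ell)v(e^\ell/X)e^{-s\ell}
=\frac1{2\pi i}\int_{(2)}\frac{Z'}{Z}(s+z)\,\widetilde v(z)X^z\,\di z .
$$
The Mellin transform $\widetilde v$ decays rapidly in vertical strips, and its only pole is at $0$, with residue $1$. Given $\sigma_0>1/2$, choose $\sigma_*\in(1/2,\sigma_0)$ different from all $s_j$, and put $C=2/(\sigma_0-\sigma_*)$. Move the contour to $\Re(s+z)=\sigma_*$. For $t\in[T,2T]$, the poles at $z=s_j-s$ contribute $O(XT^{-A})$. By $\mathbf Z_2$, the new integral is $O(TX^{\sigma_*-\sigma_0})$. Therefore
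\be\label{long}
\frac{Z'}{Z}(s)=P_X(s)+O(T^{-1})\quad\text{for }\sigma_0\le\sigma\le2,\ \ t\in[T,2T],\ \ T^C\le X\le2T^C.
\ee
Now $P_X(s)-P_{X/2}(s)=X^{-\sigma}D_w(X,t)$, where $w(y)=y^{-\sigma}(v(y)-v(2y))$. Suppose that $\sigma_0>3/4$ and that $Y$ is a power of $2$. Summing the Key Lemma over the powers of two with $Y<X\le2T^C$, we obtain
\be\label{approx}
\limsup_{T\to\infty}\ \sup_{\sigma_0\le\sigma\le2}\Big\|\frac{Z'}{Z}(\sigma+i\,\cdot)-P_Y(\sigma+i\,\cdot)\Big\|_T\ll Y^{3/4-\sigma_0+\eps}.
\ee

\begin{proof}[Proof of Theorem \ref{thm}(iii)]
By \eqref{L2}, the series converges exactly when $\sigma>3/4$. In that case the formula follows from \eqref{approx}, by letting first $T$ and then $Y$ tend to infinity.

For $\sigma\le3/4$, fix a nonzero $\phi\in C_c^\infty(1,2)$ with $0\le\phi\le1$. For each fixed $\ell\in\cL$, \eqref{long} gives
$$
\frac1T\int\phi(t/T)\frac{Z'}{Z}(\sigma+it)e^{it\ell}\di t\longrightarrow a(\ell)e^{-\sigma\ell}\int\phi ,
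$$
because the terms $\ell'\ne\ell$ of $P_X$ contribute $O_\ell(XT^{-A})$. Any finitely many of the functions $e^{-it\ell}$ are asymptotically orthogonal for the weight $\phi(t/T)/T$. By Bessel's inequality, the lower limit of the mean square is at least $\int\phi$ times any partial sum of the series. Hence it is infinite.
\end{proof}

Let $\omega$ be a Haar distributed character of the discrete group $G$. The variables $\omega(\ell)$, $\ell\in\cL$, are centred and orthonormal, and $\E\,\omega(\ell)\omega(\ell')=0$. By Lemma \ref{l-len}, the restrictions of $\omega$ to the groups $G_K$ are independent. Put
$$
\Xi(s)=\sum_K\Xi_K(s),\qquad \Xi_K(s)=\sum_{\ell\in\cL_K}b(\ell)\omega(\ell)e^{-s\ell}.
$$
Let $U$ be an open disc or rectangle whose closure lies in $3/4<\sigma<1$. Let $\mathcal H(U)$ be the Hilbert space of square integrable holomorphic functions on $U$. By \eqref{L2}, the series above converge in mean square in $\mathcal H(U)$, and $\sum_K\E\|\Xi_K\|^2<\infty$.

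\begin{lemma}\label{l-lim}
If $\tau$ is uniformly distributed on $[T,2T]$, then $\log Z(\cdot+i\tau)$ converges in law to $\Xi$ in $\mathcal H(U)$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Let $Q_Y(s)=\sum_\ell b(\ell)v(e^\ell/Y)e^{-s\ell}$. Then
$$
\log Z(s)-Q_Y(s)=-\int_0^\infty\Big(\frac{Z'}{Z}-P_Y\Big)(s+y)\,\di y.
$$
For $\sigma+y\ge2$ the integrand is $O(Y^{1-\sigma-y})$, by $\mathbf Z_3$. For the other $y$ we use \eqref{approx}. Minkowski's inequality then gives
$$
\lim_{Y\to\infty}\limsup_{T\to\infty}\E\,\|(\log Z-Q_Y)(\cdot+i\tau)\|^2_{\mathcal H(U)}=0.
$$
By Weyl's criterion, the character $g\mapsto e^{-i\tau g}$ of $G$ converges in law to $\omega$. So $Q_Y(\cdot+i\tau)$ converges in law to $\sum_\ell b(\ell)v(e^\ell/Y)\omega(\ell)e^{-s\ell}$, and this sum tends to $\Xi$ in mean square as $Y\to\infty$. The lemma now follows from the approximation theorem for weak convergence \cite[Theorem 3.2]{Bil}.
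\end{proof}

\subsection{The support}
We find the support of $\Xi$ by a change of measure with densities between $1/2$ and $3/2$, and we identify the attainable mean values by separation of convex sets. This technique is used by Kulik \cite[Section 4]{Kul} for stochastic equations with jumps. It lets us treat each class as a whole, without separating its shortest length from the others. The lower bound for $\widehat\varphi$ in the next proof is a standard part of Bagchi's method, see \cite{Lau,DGK}.

In this subsection $U$ is a rectangle.

\begin{lemma}\label{l-dense}
Exclude finitely many classes. Let $V$ be the set of finite sums $\sum_\ell z_\ell b(\ell)e^{-s\ell}$ over the remaining lengths, with complex coefficients satisfying $\sum_{\ell\in\cL_K}|z_\ell|\le1/4$ for every $K$. Then $V$ is dense in $\mathcal H(U)$.
\end{lemma}

\begin{proof}
The set $V$ is convex and invariant under multiplication by complex numbers of modulus one. If it is not dense, there is a nonzero $\varphi\in\mathcal H(U)$ such that $|\langle h,\varphi\rangle|$ is bounded for $h\in V$. Put $\widehat\varphi(x)=\int_Ue^{-sx}\overline{\varphi(s)}$, where the integral is with respect to area. Each class has $O(1)$ elements in a unit interval, so on such an interval we may take all $|z_\ell|$ equal to a small constant and choose their arguments freely. This gives
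\be\label{bounded}
\sup_{x>0}\sum_{\ell\in[x,x+1]}|b(\ell)\widehat\varphi(\ell)|<\infty.
\ee
The excluded classes may be included in this sum, since $b(\ell)\widehat\varphi(\ell)\to0$ by \eqref{L2}.

Choose $\sigma_1$ with $\sup_U\Re s<\sigma_1<1$. We claim that $|\widehat\varphi(x)|\ge e^{-\sigma_1x}$ for arbitrarily large $x$. Otherwise, the left side of the identity
$$
\int_0^\infty\widehat\varphi(x)e^{zx}\di x=\int_U\frac{\overline{\varphi(s)}}{s-z}\qquad(\Re z<3/4)
$$
is holomorphic for $\Re z<\sigma_1$, while the right side is holomorphic outside $\overline U$. Together they define an entire function which vanishes at infinity, and hence identically. Expanding the right side at infinity shows that $\varphi$ is orthogonal to all polynomials. Polynomials are dense in $\mathcal H(U)$, so $\varphi=0$, a contradiction.

Take a large $x$ as in the claim. On $[x,x+1]$, the function $\widehat\varphi$ differs from its Taylor polynomial of degree $n=\lceil x\rceil$ by $O(C^n/n!)=O(e^{-2x})$. By Markov's inequality, the derivative of this polynomial on $[x,x+1]$ is at most $2n^2$ times its maximum modulus there. Hence $|\widehat\varphi|\ge e^{-\sigma_1x}/3$ on a subinterval $I$ of length $\gg x^{-2}$. By $\mathbf Z_3$, we have $\sum_{\ell\in I}a(\ell)\gg e^xx^{-2}$. So the sum in \eqref{bounded} is $\gg e^{(1-\sigma_1)x}x^{-3}$, which is impossible.
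\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}(i)]
We first show that the law of $\Xi$ has full support. Let $h\in\mathcal H(U)$ and $\delta>0$. Write $\Xi=\Xi'+\Xi''$, where $\Xi'$ is the sum over finitely many classes, chosen so that $\E\|\Xi''\|^2<\delta^2$. Let $h'$ be a point in the support of the law of $\Xi'$. Apply Lemma \ref{l-dense} with these classes excluded, and find
$$
h''=\sum_\ell z_\ell b(\ell)e^{-s\ell}\in V\quad\text{with}\quad\|h-h'-h''\|<\delta.
$$
Define a new probability measure $\widetilde\Pp$ by the density
$$
\prod_K\Big(1+2\Re\sum_{\ell\in\cL_K}z_\ell\overline{\omega(\ell)}\Big).
$$
Only finitely many factors differ from $1$. Each factor has mean one and takes values in $[1/2,3/2]$. Thus $\widetilde\Pp$ is equivalent to $\Pp$, and the $\Xi_K$ remain independent. Moreover $\widetilde\E\,\omega(\ell)=z_\ell$, so $\widetilde\E\,\Xi''=h''$. Summing over the classes that occur in $\Xi''$, we get
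$$
\widetilde\E\|\Xi''-h''\|^2\le\sum_K\widetilde\E\|\Xi_K\|^2\le\tfrac32\,\E\|\Xi''\|^2<\tfrac32\delta^2.
$$
Therefore the event $\|\Xi''-h''\|<2\delta$ has positive probability under $\widetilde\Pp$, and hence under $\Pp$. Since $\Xi'$ and $\Xi''$ are independent, $\Pp(\|\Xi-h\|<4\delta)>0$.

Now choose $U\supset\cK$. The complement of $\cK$ is connected, so $f$ has a continuous logarithm on $\cK$, and this logarithm is holomorphic in the interior. By Mergelyan's theorem, the open set
$$
\Big\{h\in\mathcal H(U):\ \max_\cK|e^h-f|<\eps\Big\}
$$
contains a polynomial. It therefore has positive probability for $\Xi$. Lemma \ref{l-lim} and the portmanteau theorem complete the proof.
\end{proof}

\subsection{The natural boundary}
Natural boundaries are a classical feature of random series with independent symmetric terms, see \cite[Chapter 4]{Kah}. The blocks $\Xi_K$ need not be symmetric, so we use Esseen's inequality \cite{Ess} instead. It states that for independent real random variables $Y_k$,
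\be\label{Esseen}
\sup_{x\in\R}\Pp\Big(\Big|\sum_kY_k-x\Big|\le1\Big)\ll\Big(\sum_k\E\min\big((Y_k^*)^2,1\big)\Big)^{-1/2}.
\ee
Here $Y_k^*$ is the difference of two independent copies of $Y_k$, and the implied constant is absolute.

\begin{proof}[Proof of Theorem \ref{thm}(ii)]
After shrinking $\Delta$, we may assume that it has centre $3/4+it_0$ and radius $4r<1/8$. Put $z_0=3/4+r+it_0$ and $U=\{|s-z_0|<r/2\}$. Let $\mathcal C$ be the set of $h\in\mathcal H(U)$ which extend holomorphically to $\Delta$ with $\Re h\le\log R$. This set is closed, by the theorems of Montel and Hurwitz applied to $e^h$. If $\tau$ is large and $\sup_\Delta|Z(s+i\tau)|\le R$, then $\log Z(\cdot+i\tau)\in\mathcal C$, by $\mathbf Z_1$. In view of Lemma \ref{l-lim} and a dyadic decomposition of $[0,T]$, it suffices to prove that $\Pp(\Xi\in\mathcal C)=0$.

Put $\lambda_n(h)=(2r)^nh^{(n)}(z_0)/n!$. The closed disc $|s-z_0|\le2r$ lies in $\Delta$, so $\lambda_n(h)\to0$ for every $h\in\mathcal C$. By Fatou's lemma, it is enough to show that
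\be\label{anti}
\Pp(|\lambda_n(\Xi)|\le1)\to0,\qquad n\to\infty.
\ee
We have $\lambda_n(\Xi)=\sum_\ell c(\ell)\omega(\ell)$, where
$$
|c(\ell)|=|b(\ell)|\,e^{-(3/4+r)\ell}\,\frac{(2r\ell)^n}{n!}.
$$
Let $L=n/r$. By Stirling's formula, for large $n$ and $\ell\in[L,L+1]$,
$$
|c(\ell)|\gg a(\ell)e^{-3L/4}2^nn^{-3/2}\gg a(\ell)e^{(-3/4+r/2)L}.
$$
This interval contains $O(e^{L/2})$ lengths, and their weights $a(\ell)$ add up to $\gg e^L$. Thus, for a small constant $c_0>0$, the lengths with $a(\ell)\ge c_0e^{L/2}$ carry at least half of the weight. By \eqref{L2} and the Cauchy--Schwarz inequality, there are $\gg e^{(1/2-\eps)L}$ such lengths. By Lemma \ref{l-len}, there are then $\gg e^{(1/2-\eps)L}$ classes for which
$$
\mu_K:=\max_{\ell\in\cL_K}|c(\ell)|\gg e^{(-1/4+r/2)L}.
$$

Fix such a class, and put $Y_K=\Re\lambda_n(\Xi_K)$. By \eqref{L2} we have $|b(\ell)|\ll e^{(3/4+r/4)\ell}$, and also $(2r\ell)^n/n!\le8^ne^{r\ell/4}$. Hence $|c(\ell)|\ll8^ne^{-r\ell/2}$. If $C=C(r)$ is large enough, the lengths $\ell>CL$ of the class therefore contribute $O(e^{-L})$ to $Y_K$. The class has only $O(n)$ other lengths, so $|Y_K|\ll n\mu_K$. On the other hand,
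$$
\E(Y_K^*)^2=\sum_{\ell\in\cL_K}|c(\ell)|^2\ge\mu_K^2.
$$
It follows that
$$
\E\min\big((Y_K^*)^2,1\big)\ge\frac{\E(Y_K^*)^2}{\max(1,\sup(Y_K^*)^2)}\gg\min(\mu_K^2,n^{-2})\gg e^{(-1/2+r)L}.
$$
The sum of these quantities over the chosen classes is $\gg e^{(r-\eps)L}$, which tends to infinity for $\eps<r$. The remaining classes are independent of the chosen ones, so \eqref{Esseen} yields \eqref{anti}.
\end{proof}

\section{Proof of the Key Lemma}\label{s4}

The range $T\le X^{1/4}$ will follow from $\mathbf Z_2$. For larger $T$ we reduce the lemma to a mean square bound for exponential sums with the trace over the sets \eqref{quadric}. For the modular group, Balog, Bir\'o, Harcos and Maga \cite{BBHM} used the Kuznetsov formula to bound a closely related quantity, the mean square in $X$ of the spectral exponential sum. We do not use their result.

We begin with two auxiliary lemmas. The first is a smooth form of Kloosterman's circle method, of the kind developed in \cite{DFI,HB} and, over number fields, in \cite{BV}. We need a version in which the first embedding is large and the others are bounded, and we prove it directly.

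Let $N$ be large, and put $N_1=N$ and $N_2=\dots=N_d=1$. Vectors in $\R^d$ are multiplied coordinatewise. For $\beta\in\R^d$ put
$$
\psi(\beta)=e(\beta_1+\dots+\beta_d),\qquad H_j(\beta)=(1+N_j^4\beta_j^2)^{1/2},\qquad H(\beta)=\prod_jH_j(\beta).
$$
The symbol $\sum^*_{\chi\,(\fq)}$ denotes a sum over the primitive additive characters of $\fo/\fq$, that is, those which are trivial on no ideal properly containing $\fq$.

\begin{lemma}\label{l-delta}
There are a number $c_N\asymp1$ and functions $p_\fq$ on $\R^d$, indexed by the nonzero ideals of $\fo$, such that
$$
1_{n=0}=c_N\sum_\fq\ \sideset{}{^*}\sum_{\chi\,(\fq)}\chi(n)\int_{\R^d}p_\fq(\beta)\psi(\beta n)\,\di\beta\qquad(n\in\fo)
$$
and
\be\label{p}
p_\fq(\beta)\ll\big(1+|\fq|H(\beta)/N\big)^{-A}.
\ee
\end{lemma}

\begin{proof}
On $\R^{2d}$ put $\Phi(y)=(2\pi|y|^2/d-1)e^{-\pi|y|^2}$. Then $\widehat\Phi=-\Phi$ and $\Phi(0)=-1$. Write $\mathbf N=(N_1,\dots,N_d)$. For $\alpha\in\R^d$ consider the lattice
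$$
\big\{(q/\mathbf N,\ \mathbf N(q\alpha-a)):\ q\in\fo,\ a\in\fd^{-1}\big\}\subset\R^{2d}.
$$
It has covolume one and is self-dual for the standard symplectic form. Its Euclidean dual is therefore its image under an orthogonal map. By Poisson summation, the sum of $\Phi$ over the lattice equals its own negative. Hence the sum over the nonzero vectors equals $1$.

The nonzero vectors with $q=0$ do not depend on $\alpha$, and they form, together with $0$, a lattice of minimal distance $\gg N^{1/d}$. So they contribute a constant $E_N=o(1)$. We group the other vectors according to $\rho=a/q\in F$. Put $\fq(\rho)=\{q\in\fo:q\rho\in\fd^{-1}\}$. Then
$$
1-E_N=\sum_{\rho\in F}p_{\fq(\rho)}(\alpha-\rho),\qquad\text{where}\quad p_\fq(\beta)=\sum_{0\ne q\in\fq}\Phi(q/\mathbf N,\mathbf Nq\beta).
$$
Multiply by $\psi(\alpha n)$ and integrate over $\R^d/\fd^{-1}$. As $\rho$ runs over the elements of $F/\fd^{-1}$ with $\fq(\rho)=\fq$, the map $n\mapsto\psi(\rho n)$ runs over the primitive characters of $\fo/\fq$. This gives the identity; termwise integration is justified by \eqref{p}, which we now prove.

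Let $\phi(y)=(2\pi|y|^2/d-1)e^{-\pi|y|^2}$ on $\R^d$, so that $\widehat\phi(0)=0$. Then $p_\fq(\beta)$ is the sum of $\phi$ over the nonzero vectors of the lattice
$$
\big\{(q^{(j)}H_j(\beta)/N_j)_{j}:\ q\in\fq\big\}.
$$
Put $\lambda=|\fq|H(\beta)/N$. The lattice has covolume $\asymp\lambda$. By the inequality between the arithmetic and geometric means, its minimal distance is $\gg\lambda^{1/d}$, and that of its dual is $\gg\lambda^{-1/d}$. For $\lambda\ge1$ this gives $p_\fq(\beta)\ll\lambda^{-A}$. For $\lambda\le1$, Poisson summation and $\widehat\phi(0)=0$ give $p_\fq(\beta)=1+O(\lambda^A)$.
\end{proof}

For $\Theta>0$ write $\|h\|_{(\Theta)}^2=\Theta^{-1}\int_{\Theta\le|\theta|\le2\Theta}|h(\theta)|^2\di\theta$.

\begin{lemma}\label{l-count}
Let $\fa$ be a fractional ideal, let $P\ge1$, and let $h_1,\dots,h_d>0$. Let $R(\theta)$ be the number of pairs $(\fq,\rho)$, with $\fq$ an integral ideal, such that
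$$
|\fq|\le P,\qquad 0\ne\rho\in\fq^{-1}\fa,\qquad|\rho^{(1)}-\theta|\le h_1,\qquad|\rho^{(j)}|\le h_j\quad(j\ge2).
$$
Put $E=P^2h_1\cdots h_d/|\fa|$. Then for every $\Theta>0$
$$
\|R\|_{(\Theta)}\ll(E^{1/2}+E)\log2P,
$$
with an implied constant depending only on $F$.
\end{lemma}

\begin{proof}
Put $\eta=h_1\cdots h_d/|\fa|$. Let $\fr(\rho)=\{q\in\fo:q\rho\in\fa\}$, so that $\rho\in\fq^{-1}\fa$ if and only if $\fr(\rho)$ divides $\fq$. For a power of two $P_1\le P$, let $R_{P_1}(\theta)$ be the number of nonzero $\rho$ in the given box with $P_1\le|\fr(\rho)|<2P_1$. Then
$$
R\ll\sum_{P_1}(P/P_1)R_{P_1}.
$$
The difference of two distinct numbers counted by $R_{P_1}$ has absolute norm at least $|\fa|/(4P_1^2)$. By $\mathbf B$, this gives $R_{P_1}(\theta)\ll1+P_1^2\eta$.

All the numbers counted for some $|\theta|\le2\Theta$ lie in the box centred at the origin with half-sides $2\Theta+h_1,h_2,\dots,h_d$. Apply $\mathbf B$ to each of the $O(P_1)$ ideals $\fr^{-1}\fa$. It shows that there are $O(P_1^2\eta(\Theta+h_1)/h_1)$ such numbers. Each of them is counted on a set of $\theta$ of measure $O(\min(\Theta,h_1))$. So the mean of $R_{P_1}$ over $\Theta\le|\theta|\le2\Theta$ is $O(P_1^2\eta)$. Multiplying the two bounds, we get
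$$
\|(P/P_1)R_{P_1}\|_{(\Theta)}^2\ll P^2\eta(1+P_1^2\eta)\le E(1+E).
$$
It remains to sum over $P_1$.
\end{proof}

We can now estimate the exponential sum. Matrices carry the Euclidean norm.

\begin{lemma}\label{l-exp}
Let $\cS$ be as in \eqref{quadric}, and let $W$ belong to a fixed family of smooth functions on $M_2(\R)$ with a common compact support and uniform bounds for each derivative. For $g\in\SL_2(\R)$ put
$$
S(\theta)=\sum_{x\in\cS}W(g^{-1}x^{(1)}g/N)\,e(\theta\tr x^{(1)}).
$$
Then, uniformly for all $g$, all large $N$, and all $\Theta\gg N^{-1/2}$,
$$
\|S\|_{(\Theta)}\ll\|g\|^2N^{3/2+\eps}.
$$
\end{lemma}

\begin{proof}
\emph{Step 1: Poisson summation.} For $j\ge2$ fix $W_j\in C_c^\infty(B_j)$ equal to $1$ on the sphere $\nr u=m^{(j)}$. Inserting the factors $W_j(x^{(j)})$ does not change $S(\theta)$. Let $\langle x,y\rangle=\tr(x\bar y)$ be the bilinear form of $\nr$. Let $\Lambda$ be the dual of $M\cO$ for the form $\operatorname{Tr}_{F/\Q}\langle\cdot,\cdot\rangle$.

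Detect the condition $\nr x-m=0$ by Lemma \ref{l-delta}. Then split $x\in x_0+M\cO$ into residue classes modulo $M\fq\cO$. This lattice has covolume $\asymp|\fq|^4$, and its dual is $\fq^{-1}\Lambda$. Poisson summation gives
\be\label{Poisson}
|S(\theta)|\ll N^4\sum_\fq|\fq|^{-4}\int_{\R^d}|p_\fq(\beta)|\sum_{\nu\in\fq^{-1}\Lambda}|G_\fq(\nu)|\prod_{j=1}^d|J_j(N_j^2\beta_j,\xi_j)|\,\di\beta .
\ee
Here $W_1=W$,
\begin{gather*}
G_\fq(\nu)=\sideset{}{^*}\sum_{\chi\,(\fq)}\ \sum_{x\in(x_0+M\cO)/M\fq\cO}\chi(\nr x-m)\,\psi(\langle\nu,x\rangle),\\
J_j(\alpha,\xi)=\int_{B_j}W_j(u)\,e(\alpha\nr u-\langle\xi,u\rangle)\,\di u,\\
\xi_1=Ng^{-1}(\nu^{(1)}-\theta)g,\qquad\xi_j=\nu^{(j)}\quad(j\ge2).
\end{gather*}
The factor $N^4$ and the expression for $\xi_1$ come from the substitution $x^{(1)}=Ngug^{-1}$.

Call a prime \emph{bad} if it divides $2mM\fd$ or ramifies in $B$. Write $\fq=\fb\fq'$, where $\fb$ is composed of bad primes and $\fq'$ has no bad prime factor. We prove in Appendix \ref{sA} that
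\be\label{G}
G_\fq(\nu)\ll|\fq|^{5/2+\eps}|\fb|^{1/2}.
\ee

The Fourier transform of $e(\alpha\nr u)$ on a four-dimensional space has constant modulus $\asymp|\alpha|^{-2}$. By Parseval's formula and the trivial bound, $J_j\ll(1+|\alpha|)^{-2}$. If $|\xi|$ exceeds a large multiple of $1+|\alpha|$, then integration by parts gives $J_j\ll|\xi|^{-A}$. Hence
\be\label{J}
\prod_j|J_j(N_j^2\beta_j,\xi_j)|\ll H(\beta)^{-2}\prod_j\big(1+|\xi_j|/H_j(\beta)\big)^{-A}.
\ee

\emph{Step 2: counting the frequencies.} Write $\nu=\rho+\nu'$, where $\rho\in F$ and $\tr\nu'=0$. Fix a basis of $B$ consisting of $1$ and three elements of trace zero. There is a fixed fractional ideal $\fc$ such that all four coordinates of $\nu$ lie in $\fq^{-1}\fc$. Let $Y,H_1,\dots,H_d\ge1$ and $H=\prod_jH_j$, and suppose that $|\xi_j|\ll YH_j$ for all $j$. Then
\be\label{rho}
|\rho^{(1)}-\theta|\ll YH_1/N,\qquad|\rho^{(j)}|\ll YH_j\quad(j\ge2).
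\ee
Likewise $|\nu'^{(j)}|\ll YH_j$ for $j\ge2$, and $g^{-1}\nu'^{(1)}g$ lies in a ball of radius $O(YH_1/N)$. On matrices of trace zero, conjugation by $g$ has singular values $\asymp\|g\|^2$, $1$ and $\|g\|^{-2}$. So $\nu'^{(1)}$ lies in a union of $O(\|g\|^2)$ balls of the same radius. Applying $\mathbf B$ to each coordinate, we find that there are
\be\label{counts}
O\big(\|g\|^2(1+Y^d|\fq|H/N)^3\big)\ \text{ choices for }\nu',\qquad O(1+Y^d|\fq|H/N)\ \text{ for }\rho.
\ee

By \eqref{p} and \eqref{G}--\eqref{counts}, the terms of \eqref{Poisson} with $|\fq|H(\beta)>N^{1+\eps}$, or with $|\xi_j|>N^\eps H_j(\beta)$ for some $j$, contribute $O(\|g\|^2)$. This holds uniformly in $\theta$.

In the remaining terms, fix $\fb$ and dyadic ranges $Q\le|\fq|<2Q$ and $H_j\le H_j(\beta)<2H_j$. Then $QH\le N^{1+\eps}$. There are $O(N^\eps)$ choices of these data, because the set of bad primes is finite. For each choice, $\beta$ ranges over a set of measure $O(H/N^2)$. For each $\fq$ there are $O(\|g\|^2N^{O(\eps)})$ possible $\nu'$. The contribution of these terms to \eqref{Poisson} is therefore
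\be\label{piece}
\ll\|g\|^2N^{2+O(\eps)}Q^{-3/2}H^{-1}|\fb|^{1/2}\big(R(\theta)+R_0(\theta)\big).
\ee
Here $R(\theta)$ counts the pairs $(\fq',\rho)$ for which $|\fq'|\le2Q/|\fb|$, $0\ne\rho\in(\fq'\fb)^{-1}\fc$, and \eqref{rho} holds with $Y=N^\eps$. The term $R_0(\theta)$ counts the same pairs with $\rho=0$.

\emph{Step 3: averaging over $\theta$.} We have $R_0(\theta)\ll Q/|\fb|$. If $|\theta|\ge\Theta$, then $R_0(\theta)$ vanishes unless
$$
H\ge H_1\gg N^{1-\eps}\Theta\gg N^{1/2-\eps}.
$$
So $R_0$ contributes $O(\|g\|^2N^{3/2+O(\eps)})$ to \eqref{piece}.

For $R$ we use Lemma \ref{l-count} with $\fa=\fb^{-1}\fc$ and $P=2Q/|\fb|$. Then $E\ll N^{d\eps}Q^2H/(N|\fb|)$. The corresponding part of \eqref{piece} has norm
$$
\ll\|g\|^2N^{O(\eps)}\Big(N^{3/2}(QH)^{-1/2}+NQ^{1/2}|\fb|^{-1/2}\Big)\ll\|g\|^2N^{3/2+O(\eps)},
$$
since $Q\le N^{1+\eps}$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

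\begin{proof}[Proof of Lemma \ref{l-main}]
We may assume that $X$ is large. Suppose first that $T\le X^{1/4}$. In the formula
$$
D_w(X,t)=\frac1{2\pi i}\int_{(2)}\frac{Z'}{Z}(z+it)\,\widetilde w(z)X^z\,\di z,
$$
move the contour to a line $\Re z=\sigma_*\in(1/2,1/2+\eps)$ which avoids the $s_j$. By $\mathbf Z_1$ and $\mathbf Z_2$, we get $D_w(X,t)\ll TX^{1/2+\eps}+XT^{-A}$ for $t\in[T,2T]$, and this is sufficient.

From now on $T>X^{1/4}$ and $N=X^{1/2}$. Represent the hyperbolic elements of $\Gamma$ by the matrices of $\widetilde\Gamma$ with trace $y>2$. Their length is $\ell(y)=2\operatorname{arcosh}(y/2)$. Put
$$
f(y)=\frac{w(e^{\ell(y)}/X)}{1-e^{-\ell(y)}},\qquad\Sigma(\theta)=\sum_{\{\gamma\}}\ell(\gamma_0)f(\tr\gamma)\,e(\theta\tr\gamma).
$$
The function $y\mapsto f(Ny)$ is supported in $[1/2,2]$, and its derivatives are bounded uniformly in $N$. By $\mathbf Z_3$, we have $\Sigma(\theta)\ll X$. We claim that
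\be\label{Sigma}
\|\Sigma\|_{(\Theta)}\ll N^{3/2+\eps}\qquad\text{for }\Theta\gg N^{-1/2}.
\ee

Fix an even $\kappa\in C_c^\infty(\R)$ with $\int\kappa=1$. For a point $z=gi$ of the upper half-plane $\mathbb H$, and for $\gamma$ of trace $y>2$, put
$$
k(\gamma,z)=\kappa\Big(\frac{\gamma'_{12}-\gamma'_{21}}{\sqrt{y^2-4}}\Big),\qquad\gamma'=g^{-1}\gamma g.
$$
This does not depend on the choice of $g$. If $\gamma$ is diagonal and $z=x_1+ix_2$, then $k(\gamma,z)=\kappa(x_1/x_2)$. Hence the integral of $k(\gamma,\cdot)$ over $\langle\gamma_0\rangle\backslash\mathbb H$, with respect to hyperbolic area $\mu$, equals $\ell(\gamma_0)$. By unfolding,
\be\label{unfold}
\Sigma(\theta)=\int_{\Gamma\backslash\mathbb H}\ \sum_{\gamma\in\widetilde\Gamma,\ \tr\gamma>2}f(\tr\gamma)\,k(\gamma,z)\,e(\theta\tr\gamma)\,\di\mu(z).
\ee

Split the inner sum according to Lemma \ref{l-quad}. The part coming from $\cS$ equals $S(\theta/\sqrt{m^{(1)}})$, with the weight
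$$
W(u)=f\Big(\frac{N\tr u}{\sqrt{m^{(1)}}}\Big)\,\kappa\Big(\frac{u_{12}-u_{21}}{\sqrt{(\tr u)^2-4m^{(1)}/N^2}}\Big)W_0(u).
$$
Here $W_0\in C_c^\infty(M_2(\R))$ is a fixed function equal to $1$ on a large ball. Inserting it changes nothing, because the matrices which occur have $\det u=m^{(1)}/N^2$, and
$$
\|u\|^2=(\tr u)^2+(u_{12}-u_{21})^2-2\det u .
$$
These weights satisfy the hypotheses of Lemma \ref{l-exp}. Thus the inner sum in \eqref{unfold} has $\|\cdot\|_{(\Theta)}$-norm $O(\|g\|^2N^{3/2+\eps})$.

On a compact part of a fundamental domain, $\|g\|$ is bounded. The rest of the domain consists of finitely many cusp sectors, if any. Move such a cusp to $\infty$ and normalize it to have width one. At height $x_2$ we have $\|g\|^2\asymp x_2$. A hyperbolic element does not fix the cusp, so by Shimizu's lemma its lower left entry has modulus at least $1$. Hence $\|g^{-1}\gamma g\|\ge x_2$, and the inner sum in \eqref{unfold} vanishes unless $x_2\ll N$. The integral of $\|g\|^2$ over this region is $O(\log N)$. Minkowski's inequality now proves \eqref{Sigma}.

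It remains to pass from $\theta$ to $t$. Fix $w_1\in C_c^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$. Fourier inversion gives
$$
D_w(X,t)=\int_\R I_t(\theta)\Sigma(\theta)\,\di\theta,\qquad I_t(\theta)=\int w_1(y/N)e^{-it\ell(y)}e(-\theta y)\,\di y.
$$
On the support of the last integrand, $\ell'(y)\asymp N^{-1}$ and $\ell^{(k)}(y)\ll_kN^{-k}$. Let
$$
\mathcal E=\{\theta:\ C^{-1}T/N\le|\theta|\le CT/N\},
$$
where $C$ is a large constant. For $t\in[T,2T]$ and $\theta\notin\mathcal E$, integration by parts gives $I_t(\theta)\ll N(T+N|\theta|)^{-A-1}$. Therefore
$$
D_w(X,t)=\int w_1(y/N)\varphi(y)e^{-it\ell(y)}\di y+O(XT^{-A}),\qquad\varphi(y)=\int_{\mathcal E}\Sigma(\theta)e(-\theta y)\,\di\theta .
$$
Apply Plancherel's theorem, first in the variable $\ell$ and then in $y$. The integral over all $t\in\R$ of the squared modulus of the main term equals
$$
2\pi\int\frac{|w_1(y/N)\varphi(y)|^2}{\ell'(y)}\,\di y\ll N\int_{\mathcal E}|\Sigma(\theta)|^2\di\theta\ll N\cdot\frac TN\cdot N^{3+\eps}.
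$$
In the last step we used \eqref{Sigma}, which applies because $T/N>N^{-1/2}$. Dividing by $T$ and recalling that $N^2=X$, we obtain the Key Lemma.
\end{proof}

\appendix
\section{Proof of \eqref{G}}\label{sA}

Write $x=x_0+My$ with $y\in\cO/\fq\cO$. The map $y\mapsto\psi(\langle\nu,My\rangle)$ is an additive character of $\cO/\fq\cO$. By the Chinese remainder theorem, $|G_\fq(\nu)|$ is the product, over the prime powers $\fp^k$ exactly dividing $\fq$, of the moduli of sums
$$
G_\fp=\sideset{}{^*}\sum_{\chi\,(\fp^k)}\ \sum_{y\in\cO/\fp^k\cO}\chi\big(\nr(x_0+My)-m\big)\lambda(y),
$$
where $\lambda$ is an additive character. It suffices to show that $G_\fp\ll|\fp|^{3k}$ for bad primes, and that $|G_\fp|\le2|\fp|^{5k/2}$ for all other primes.

Let $\fp$ be bad, and fix $\chi$. Square the modulus of the sum over $y$, and let $z$ be the difference of the two variables. Since $\chi$ is primitive, the sum over the other variable vanishes unless $M^2\langle z,\cO\rangle\subset\fp^k$. The form $\langle\cdot,\cdot\rangle$ is nondegenerate, so the number of such $z\in\cO/\fp^k\cO$ is bounded independently of $k$. Hence the sum over $y$ is $O(|\fp|^{2k})$. There are at most $|\fp|^k$ characters $\chi$, which gives the first bound.

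Let $\fp$ not be bad. Then $\cO/\fp^k\cO\cong M_2(\fo/\fp^k)$, the norm becomes the determinant, and $y\mapsto x_0+My$ is a bijection of this ring. Fix a primitive character $\chi_0$. Every primitive $\chi$ has the form $\chi_0(r\,\cdot)$ with $r$ a unit. Up to a constant factor of modulus one, $\lambda$ is $\chi_0$ composed with a linear form in the entries $x_1,\dots,x_4$ of $x_0+My$. Summing first over $x_1$ and $x_3$, we get
$$
\sum_{x_1,\dots,x_4}\chi_0\Big(r(x_1x_2-x_3x_4)+\sum_{i=1}^4l_ix_i\Big)=|\fp|^{2k}\chi_0(r^{-1}n),\qquad n=l_3l_4-l_1l_2.
$$
Thus
$$
|G_\fp|=|\fp|^{2k}\Big|\sum_{r\in(\fo/\fp^k)^\times}\chi_0(-mr+nr^{-1})\Big|.
$$
This is a Kloosterman sum in which $m$ is a unit and $\fp$ is odd. We claim that its modulus is at most $2|\fp|^{k/2}$. For $k=1$ this is Weil's bound \cite[Chapter 11]{IK}; if $\fp\mid n$, the sum equals $-1$.

For $k\ge2$, replace $r$ by $r(1+z)$ and average over $z\in\fp^{\lceil k/2\rceil}$. Only those $r$ with $mr^2\equiv-n\pmod{\fp^{\lfloor k/2\rfloor}}$ remain. They form at most two residue classes modulo $\fp^{\lfloor k/2\rfloor}$, and none unless $n$ is a unit. If $k$ is even, each class has $|\fp|^{k/2}$ elements. If $k$ is odd, the sum over a class is, in modulus, $|\fp|^{(k-1)/2}$ times a nondegenerate quadratic Gauss sum over $\fo/\fp$, and so it equals $|\fp|^{k/2}$. This proves the claim.

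Finally, the product of the factors $2$ over the prime divisors of $\fq$ is $O(|\fq|^\eps)$, and \eqref{G} follows.\qed

\end{document}
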